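\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\euler}[1]{\tilde\chi\left({#1}\right)}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\proofPart}[1]{\smallskip\noindent{\bf #1:}}

\title{Euler Characteristic of Flag Complexes in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Computing the Euler characteristic of a simplicial complex from its facets
is {\tt\#P}-complete. We show that for flag complexes, of any dimension, both
the Euler characteristic and the $f$-vector can be computed in polynomial
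time. Consequently the cliques of any graph can be counted in time polynomial
in the number of its vertices and maximal cliques. More generally, if a
complex has $n$ vertices, $m$ facets and no minimal non-face with more than
$h$ elements, then its Euler characteristic can be computed in time
$O(m^{h+1}n)$. Under the Exponential Time Hypothesis the exponent must grow
linearly in $h$. The algorithm rests on a structure theorem: if the
associated primes of a monomial ideal have height at most $h$, then every
multidegree in its minimal free resolution is the least common multiple of
at most $h$ generators. For fixed $h$ we also compute homology with
$(mn)^{O(\log\log mn)}$ field operations.
\end{abstract}

\maketitle

\section{Introduction}

Many simplicial complexes in combinatorics and geometry are \emph{flag}, which
means that their faces are the cliques of a graph. Order complexes,
independence complexes and Vietoris--Rips complexes are flag, and so is every
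barycentric subdivision. Flag complexes therefore realize every finite
homotopy type.

The \emph{reduced Euler characteristic} of a simplicial complex\footnote{A
\emph{simplicial complex} on a finite set $V$ of vertices is a family of
subsets of $V$, called faces, that contains all subsets of its members. Its
maximal faces are its \emph{facets}. See Section \ref{sec:background} for our
conventions.} $\Delta$ is
\[
\euler\Delta=-\sum_{\sigma\in\Delta}(-1)^{\card\sigma}=-f_{-1}+f_0-f_1+\cdots,
\]
where $f_i$ counts the faces with $i+1$ elements. Kaibel and Pfetsch
\cite{KP} asked how hard it is to compute this number from a list of facets.
Roune and S\'aenz-de-Cabez\'on \cite{RS} proved that the problem is
{\tt\#P}-complete, and gave algorithms that are fast in practice and have
exponential worst case bounds. We prove that the problem is in polynomial
time as soon as the minimal non-faces have bounded size. The flag complexes
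are those whose minimal non-faces have at most two elements.

Let $\Delta$ have $n$ vertices, $m$ facets and minimal non-faces of size at
most $h$. In Section \ref{sec:structure} we prove that every face whose link
has homology is an intersection of at most $h$ facets. So at most $m^h$ terms
survive cancellation when inclusion-exclusion is applied to the facets. In
Section \ref{sec:alg} we extend this to arbitrary monomial ideals and give an
algorithm that finds the surviving terms in time nearly linear in their
number. Section \ref{sec:sim} derives our main result, Theorem
\ref{thm:main}, which computes $\euler\Delta$ in time $O(m^{h+1}n)$. It also
gives applications to counting cliques and satisfying assignments. Section
\ref{sec:homology} treats homology, where our bound falls short of polynomial
by a factor $\log\log mn$ in the exponent. Section \ref{sec:lower} shows that,
under the Exponential Time Hypothesis, the exponent $h+1$ is optimal up to a
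constant factor.

\section{Links and Intersections of Facets}
\label{sec:structure}

A face whose link has homology is an intersection of facets, since otherwise
its link is a cone. This alone gives no useful bound, because the facets of a
flag complex can have exponentially many intersections. We show that only
intersections of few facets matter.

For flag complexes the next theorem can be deduced from Barmak's observation
\cite{Barmak} that the union of the stars of the vertices of a face is
contractible. It is also analogous to Crapo's theorem \cite{Crapo} that a
lattice with non-zero M\"obius number is complemented. Barmak's observation
fails for complexes that are not flag, and we use an induction on $h$ in its
place.

\subsection{Background and Notation}
\label{sec:background}

Let $\Delta$ be a complex on $V$. We allow vertices that lie in no face. A
\emph{non-face} is a subset of $V$ that is not in $\Delta$. For an integer
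$h\geq1$ we call $\Delta$ \emph{$h$-flag} if its minimal non-faces have at
most $h$ elements. So flag means $2$-flag.

Homology is reduced and has coefficients in an arbitrary fixed field $\kappa$.
A complex is \emph{acyclic} if all of its homology vanishes. The complex with
no faces is acyclic, while $\set\emptyset$ is not, and
$\euler{\set\emptyset}=-1$.

For disjoint sets $X,A\subseteq V$ let
\[
\Delta(X,A)=\set{\tau\subseteq A\mid\tau\cup X\in\Delta},
\]
regarded as a complex on $A$, and let $b(X,A)$ be the sum of the dimensions of
its homology groups. The \emph{link} of a face $\sigma$ is
$\lk\sigma=\Delta(\sigma,V\setminus\sigma)$. We call $\sigma$
\emph{essential} if $\lk\sigma$ is not acyclic.

\subsection{Essential Faces}

\begin{theorem}
\label{thm:structure}
Every essential face of an $h$-flag complex is an intersection of at most $h$
facets. In particular, an $h$-flag complex with $m$ facets has at most $m^h$
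essential faces.
\end{theorem}
\begin{proof}
The link of a face $\sigma$ is $h$-flag by Lemma \ref{lem:minor}(1). Its facets
are the sets $F\setminus\sigma$ for the facets $F\supseteq\sigma$. So it
suffices to prove that an $h$-flag complex $\Delta$ that is not acyclic has
facets $Q_1,\ldots,Q_h$, not necessarily distinct, with empty intersection. We
use induction on $h$.

\proofPart{The case $h=1$} All minimal non-faces are single vertices, so
$\Delta$ has just one facet. That facet is empty since $\Delta$ is not acyclic.

\proofPart{The case $h\geq2$} Let $Q_1$ be any facet. We have
$b(\emptyset,V)>0$. Apply Lemma \ref{lem:minor}(2) to each vertex outside $Q_1$
in turn, each time keeping a positive term on the right. We arrive at a set
$D\subseteq V\setminus Q_1$ such that
\[
\Gamma=\Delta(D,Q_1)
\]
is not acyclic. In particular $D$ is a face.

By Lemma \ref{lem:minor}(1), each minimal non-face of $\Gamma$ has the form
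$N\cap Q_1$ for a minimal non-face $N$ of $\Delta$. Since $Q_1$ is a face, it
does not contain $N$. So $\Gamma$ is $(h-1)$-flag, and by induction it has facets
$\tau_2,\ldots,\tau_h$ with empty intersection.

For $2\leq i\leq h$ choose a facet $Q_i$ of $\Delta$ that contains
$\tau_i\cup D$. Then $Q_i\cap Q_1$ is a face of $\Gamma$ that contains the facet
$\tau_i$, so $Q_i\cap Q_1=\tau_i$. Hence
$Q_1\cap\cdots\cap Q_h=\tau_2\cap\cdots\cap\tau_h=\emptyset$.
\end{proof}

\begin{lemma}
\label{lem:minor}
Let $X,A\subseteq V$ be disjoint.
\begin{enumerate}
\item If $X\in\Delta$, then every minimal non-face of $\Delta(X,A)$ is
$N\cap A$ for a minimal non-face $N$ of $\Delta$.
\item If $v\in A$, then
$b(X,A)\leq b(X,A\setminus v)+b(X\cup v,A\setminus v)$.
\item If $b(X,A)>0$, then some essential face contains $X$ and is disjoint
from $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
\proofPart{(1)} If $\tau$ is a minimal non-face of $\Delta(X,A)$, then
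$\tau\cup X$ contains a minimal non-face $N$ of $\Delta$. The set $N\cap A$ is
contained in $\tau$ and is a non-face of $\Delta(X,A)$, so it equals $\tau$.

\proofPart{(2)} The chain complex of $\Delta(X,A\setminus v)$ is a subcomplex of
that of $\Delta(X,A)$. The quotient is the chain complex of
$\Delta(X\cup v,A\setminus v)$, shifted by one. By the long exact sequence in
homology, each of the three numbers in (2) is at most the sum of the other two.

\proofPart{(3)} Let $v\notin X\cup A$. By the previous sentence, $b(X,A\cup v)$
or $b(X\cup v,A)$ is positive. Continue in this way until the two sets
partition $V$. The first set is then the required face.
\end{proof}

\subsection{Sharpness}

Let $h,t\geq2$ and $V=\set{1,\ldots,t}^h$. Take as facets the $m=ht$ sets on
which one coordinate has a prescribed value. Suppose that a minimal non-face
has at least three points. Removing any one of them makes some coordinate
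constant. Two different points cannot give the same coordinate, since that
coordinate would then be constant on the whole set. So the complex is $h$-flag.

Each point of $V$ lies in exactly $h$ facets. They meet only in that point,
while any $h-1$ of them have further points in common. By the nerve theorem
the link of the point has the homology of an $(h-2)$-sphere. So there are
$(m/h)^h$ essential faces that are not intersections of fewer than $h$ facets.

\section{An Algebraic Algorithm}
\label{sec:alg}

In this section we compute the multigraded Hilbert series of a monomial ideal,
which need not be square free. The standard algorithms split the ideal at a
pivot \cite{BS,Bigatti} or enumerate its corners \cite{Roune}. We use instead
the recursion of Weisner \cite{Weisner} for the M\"obius function of a lattice.
Bj\"orklund et al.\ \cite{BHKKNP} perform M\"obius inversion in time proportional
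to the size of the whole lattice times its number of join-irreducibles. Here
the lattice can be exponentially large, so we arrange that only the non-zero
terms cause any work.

\subsection{Background and Notation}

Let $S=\kappa[x_1,\ldots,x_n]$ and let $I$ be a non-zero proper monomial ideal
with $m$ minimal monomial generators. Write the sum of the monomials outside
$I$ as
\begin{equation}
\label{eq:hilb}
\sum_{w\notin I}w=\frac{\sum_u k(u)\,u}{(1-x_1)\cdots(1-x_n)}.
\end{equation}
The polynomial $\sum_uk(u)u$ is the \emph{numerator} of $I$. We have $k(1)=1$,
and $\sum_u\card{k(u)}\leq2^m$ by inclusion-exclusion on the generators.

For a set $\tau$ of indices let $x^\tau=\prod_{i\in\tau}x_i$, and let $\supp u$
be the set of indices of the variables that divide $u$. The \emph{upper Koszul
complex} of $I$ at a monomial $u$ is the complex
\[
K^u=\set{\tau\subseteq\supp u\mid u/x^\tau\in I}
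\]
on $\supp u$. By \cite[Theorem 1.34]{MS}, for $u\neq1$ the multigraded Betti
numbers of $S/I$ satisfy
\begin{equation}
\label{eq:koszul}
\beta_{i,u}(S/I)=\dim\tilde H_{i-2}(K^u),
\qquad\text{and hence}\qquad k(u)=\euler{K^u}.
\end{equation}

\subsection{Few Terms}

\begin{theorem}
\label{thm:lcm}
Suppose that every associated prime of $I$ has height at most $h$. If $u\neq1$
and $\beta_{i,u}(S/I)\neq0$ for some $i$, then $u$ is the least common multiple
of at most $h$ minimal generators. In particular, the numerator of $I$ has at
most $m^h+1$ non-zero terms.
\end{theorem}
\begin{proof}
By Equation \eqref{eq:koszul}, $K^u$ is not acyclic. Let $N$ be a minimal
non-face of $K^u$ and let $w=u/x^N$. Then $w\notin I$, while $x_jw\in I$ for all
$j\in N$. The annihilator of a non-zero element of $S/I$ is contained in an
associated prime. So some associated prime contains $\card N$ variables, and
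$\card N\leq h$. Thus $K^u$ is $h$-flag.

Every facet of $K^u$ is $\supp(u/g)$ for a minimal generator $g$ that divides $u$.
Theorem \ref{thm:structure}, applied to the empty face, gives such generators
$g_1,\ldots,g_h$ for which no variable divides all the quotients $u/g_j$. This
says that $u=\lcm(g_1,\ldots,g_h)$.
\end{proof}

The Taylor resolution expresses a multidegree in homological degree $i$ as a
least common multiple of $i$ generators. The bound in Theorem \ref{thm:lcm} does
not depend on $i$. For an unmixed ideal of height two, pairs of generators
account for the entire resolution, however long it is.

\subsection{Finding the Terms}

The algorithm maintains a table of monomials. A monomial $w$ in the table carries
an integer $a_w$ and, if $w\neq1$, a minimal generator $g_w$. Initially the table
contains only the monomial $1$, with $a_1=1$. The following steps are repeated
until the table is empty.
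\begin{enumerate}
\item Remove from the table a monomial $u$ of least total degree. If $a_u=0$, skip
the next two steps.
\item Output the term $a_uu$.
\item For each minimal generator $g$ that does not divide $u$, let $w=\lcm(u,g)$.
If $w$ is not in the table, insert it with $a_w=0$ and $g_w=g$. Then, if $g_w=g$,
subtract $a_u$ from $a_w$.
\end{enumerate}
The algorithm does not need to know $h$.

\subsection{Correctness and Complexity}

\begin{theorem}
\label{thm:algorithm}
The algorithm outputs exactly the non-zero terms of the numerator of $I$. If
there are $s$ such terms, it uses $O(smn\log(sm))$ operations on exponents and on
integers of $O(m)$ bits. If $I$ is square free, it runs in time $O(smn)$.
\end{theorem}
\begin{proof}
\proofPart{Correctness} A monomial that is being inserted has larger degree
than all monomials removed so far. So monomials are removed in order of degree,
and none is inserted twice. We prove by induction on the degree that $w$ is output
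if and only if $k(w)\neq0$, and that the coefficient is then $k(w)$.

This holds for $w=1$. If $1\neq w\notin I$, then $w$ is never inserted, and
$k(w)=0$ because $K^w$ has no faces. Let $w\in I$. For every minimal generator $g$
that divides $w$, Lemma \ref{lem:weisner} gives
\begin{equation}
\label{eq:rec}
k(w)=-\sum_{u\neq w,\ \lcm(u,g)=w}k(u).
\end{equation}
Each $u$ in this sum has smaller degree than $w$ and is not divisible by $g$. By
induction, the pair $(u,g)$ is treated in step (3) exactly when $k(u)\neq0$.

If $w$ is never inserted, then all terms of the sum vanish, so $k(w)=0$. Otherwise
take $g=g_w$. No pair $(u,g)$ from the sum is treated before the step that inserts
$w$, and all of those with $k(u)\neq0$ are treated before $w$ is removed. So
$a_w=k(w)$ when $w$ is removed.

\proofPart{Complexity} Step (3) treats at most $sm$ pairs in total, so at most
$sm+1$ monomials enter the table. Keep the table as a balanced search tree,
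ordered by degree and then lexicographically. Each access then takes
$O(n\log(sm))$ operations. Every $a_w$ has absolute value at most $2^m$.

If $I$ is square free, then so are all monomials that occur. Keep them in a binary
trie, together with one list for each degree, so that an access takes time $O(n)$.
There are at most $2^n$ such monomials and $\card{k(u)}\leq2^n$ by Equation
\eqref{eq:koszul}. So each $a_w$ has $O(n)$ bits.
\end{proof}

The next lemma is Weisner's recursion in the form that we used.

\begin{lemma}
\label{lem:weisner}
If $g\in I$ is a monomial, then $\sum_{\lcm(u,g)=w}k(u)=0$ for every monomial $w$.
\end{lemma}
\begin{proof}
Call the sum $z(w)$. It is empty unless $g$ divides $w$. If $g$ divides $w$, then
\[
\sum_{w'\mid w}z(w')=\sum_{u\mid w}k(u).
\]
The right side is the coefficient of $w$ in Equation \eqref{eq:hilb}, which is zero
since $w\in I$. Induction on the degree of $w$ gives $z(w)=0$.
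\end{proof}

Theorems \ref{thm:lcm} and \ref{thm:algorithm} combine to give the following.

\begin{corollary}
For each fixed $h$, the multigraded Hilbert series of a monomial ideal whose
associated primes have height at most $h$ can be computed from its generators in
polynomial time. The number of variables is part of the input, and the exponents
may be written in binary.
\end{corollary}

\section{A Simplicial Algorithm}
\label{sec:sim}

We pass from complexes to ideals by the dictionary of \cite[Section 5]{RS}. The
best earlier bound that we know for flag complexes is quasi-polynomial. It follows
from work of Ehrenfeucht and Haussler \cite{EH}, by which a Boolean function with
short disjunctive and conjunctive normal forms has a decision tree of
quasi-polynomial size.

\subsection{Euler Characteristic and $f$-vector}

\begin{theorem}
\label{thm:main}
Let $\Delta$ be an $h$-flag complex on $n$ vertices, given by its $m$ facets. In
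time $O(m^{h+1}n)$ one can compute $\euler\Delta$, together with at most $m^h$ faces
$\sigma$ and integers $c(\sigma)$ such that
\begin{equation}
\label{eq:formula}
\sum_{\tau\in\Delta}\ \prod_{v\in\tau}y_v=\sum_\sigma c(\sigma)\prod_{v\in\sigma}(1+y_v)
\end{equation}
as polynomials in variables $y_v$. The $f$-vector takes $O(n^3)$ further time. In
particular, the Euler characteristic of a flag complex can be computed in time
$O(m^3n)$.
\end{theorem}
\begin{proof}
\proofPart{The formula} For $\sigma\in\Delta$ let
\[
c(\sigma)=-\euler{\lk\sigma}=\sum_{\sigma\subseteq\rho\in\Delta}(-1)^{\card{\rho\setminus\sigma}}.
\]
For any $\tau\subseteq V$ we have
\begin{equation}
\label{eq:indicator}
\sum_{\tau\subseteq\sigma\in\Delta}c(\sigma)
=\sum_{\tau\subseteq\rho\in\Delta}\ \sum_{\tau\subseteq\sigma\subseteq\rho}(-1)^{\card{\rho\setminus\sigma}}
=\begin{cases}1&\text{if }\tau\in\Delta,\\0&\text{otherwise,}\end{cases}
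\end{equation}
because the inner sum vanishes unless $\rho=\tau$. This is Equation
\eqref{eq:formula}, read one coefficient at a time. If $c(\sigma)\neq0$ then
$\sigma$ is essential, so by Theorem \ref{thm:structure} there are at most $m^h$
non-zero terms.

\proofPart{The computation} There is nothing to do if $V$ is a face. Otherwise let
$I$ be generated by the $m$ monomials $x^{V\setminus F}$, where $F$ ranges over the
facets. Then $x^{V\setminus\sigma}\in I$ if and only if $\sigma\in\Delta$, and the
upper Koszul complex of $I$ at $x^{V\setminus\sigma}$ is $\lk\sigma$. So
$c(\sigma)=-k(x^{V\setminus\sigma})$ by Equation \eqref{eq:koszul}. Theorem
\ref{thm:algorithm} finds all the non-zero values in time $O(m^{h+1}n)$, and
$\euler\Delta=-c(\emptyset)$.

For the $f$-vector, set every $y_v$ equal to $t$ and collect the terms with equal
$\card\sigma$. Expanding the result in powers of $t$ by Horner's rule takes $O(n^2)$
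additions of integers with $O(n)$ bits.
\end{proof}

\subsection{Counting Cliques}

Counting the cliques of a graph is {\tt\#P}-complete. In practice it is done by
pivoting, as in the algorithm of Jain and Seshadhri \cite{JS}, whose worst case
bound is exponential.

\begin{corollary}
\label{cor:cliques}
The number of cliques of each size in a graph with $n$ vertices and $m$ maximal
cliques can be computed from the graph in time polynomial in $n$ and $m$. The same
holds for independent sets and maximal independent sets.
\end{corollary}
\begin{proof}
The maximal cliques can be listed in time $mn^{O(1)}$ \cite{TIAS}. They are the
facets of a flag complex, so Theorem \ref{thm:main} applies. For independent sets,
use the complement of the graph.
\end{proof}

So cliques can be counted in polynomial time in every class of graphs with
polynomially many maximal cliques. Examples are the graphs with no induced 4-cycle
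\cite{Farber} and, for fixed $c$, the $c$-closed graphs of Fox et al.\ \cite{Fox}.
Equation \eqref{eq:formula} also evaluates the count with arbitrary vertex weights.

\subsection{Counting Satisfying Assignments}

The method applies to Boolean formulas that are not monotone. A \emph{prime
implicant} of a formula is a maximal subcube of $\set{0,1}^n$ on which the formula
is true.

\begin{corollary}
Given the $m$ prime implicants of a formula in $n$ variables that is a conjunction of
clauses with at most $h$ literals each, its satisfying assignments can be counted in
time $O(m^{h+1}n)$.
\end{corollary}
\begin{proof}
Discard tautological clauses, and assume that the formula is not constant. Let the
vertices of $\Delta$ be the $2n$ literals. Let a set of literals be a non-face if it
contains the negations of all literals of some clause. Then $\Delta$ is $h$-flag.

Call a set \emph{full} if it contains a literal of each variable. Identify a subcube
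with the full set of those literals that are true somewhere on it. A full set is a
face exactly when the formula is true on its subcube. So the full facets are the prime
implicants, and only full facets contain a full face. By Theorem \ref{thm:structure},
at most $m^h$ full faces have $c(\sigma)\neq0$.

These values are unchanged if we keep only the full facets. Equation \eqref{eq:rec}
expresses each of them by values at larger faces, which are again full. So we obtain
them by running the algorithm on the full facets and never inserting a set that is not
full. Summing Equation \eqref{eq:indicator} over all assignments $\tau$ shows that the
number we want is $\sum_{\sigma\text{ full}}c(\sigma)2^{\card\sigma-n}$.
\end{proof}

\section{Homology}
\label{sec:homology}

Adamaszek and Stacho \cite{AS} proved that homology is {\tt NP}-hard to compute, both
for a complex given by its facets and for a flag complex given by its graph. For a
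flag complex given by its facets, Theorem \ref{thm:structure} leaves few multidegrees
to examine. It remains to bound the Betti numbers in those multidegrees.

Building a resolution one multidegree at a time is a standard method, see for example
\cite{Saenz}. Goaoc et al.\ \cite{GMPST} proved a quasi-polynomial bound of a related
kind for inclusion-exclusion formulas.

\begin{theorem}
\label{thm:homology}
Fix $h$, and let $\Delta$ be an $h$-flag complex with $n$ vertices and $m\geq2$ facets.
The homology of $\Delta$ and of all its links has total dimension
$m^{O(\log\log mn)}$. The essential faces, and the dimensions of all homology groups of
their links, can be computed with $n^{O(1)}m^{O(\log\log mn)}$ operations, where an
operation in $\kappa$ counts as one step.
\end{theorem}
\begin{proof}
Let $s$ be the number of essential faces. Facets are essential, so $2\leq s\leq m^h$.
For real $N\geq0$ let $M(N)$ be the largest value of $b(X,A)$ with $\card A\leq N$.

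\proofPart{The bound} Let $L=\max(2,\ln s)$. If $N\geq L^4$, then Lemma
\ref{lem:shrink} with $q=\sqrt N$ gives
\[
M(N)\leq s^3M(N^{3/4}),
\]
because $N+1\leq N^{3/2}$ and $\sqrt N\ln s\leq N^{3/4}$. Starting from $N=n$, we get
below $L^4$ after $O(\log\log mn)$ such steps. The same lemma with $q=2$ gives
\[
M(L^4)\leq(L^4+1)^{\log_2s}M(2\ln s)\leq s^{O(\log L)},
\]
since $M(N)\leq2^N$ for all $N$. So $M(n)\leq m^{O(\log\log mn)}$. The total dimension is
at most $sM(n)$.

\proofPart{The algorithm} Let $I$ be the ideal in the proof of Theorem \ref{thm:main}.
By Equation \eqref{eq:koszul} it suffices to construct the minimal free resolution of
$S/I$. Start with the complex $S\to S/I$ and consider the monomials $u\neq1$ in order of
degree. At $u$, compute cycles that represent a basis of the homology of the current
complex in multidegree $u$. For each cycle in homological degree $i$, adjoin a free
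generator of multidegree $u$ and homological degree $i+1$ that maps to it.

This makes the complex exact in multidegree $u$, and later steps do not affect that
multidegree. Each new generator maps into the span of generators whose multidegrees
properly divide $u$. So the result is the minimal resolution. By Theorem
\ref{thm:structure}, nothing is adjoined unless $u$ is the least common multiple of at
most $h$ generators of $I$. So we need only visit those $m^h$ monomials. Each visit is
Gaussian elimination on matrices of order at most $1+sM(n)$.
\end{proof}

\begin{lemma}
\label{lem:shrink}
With $s$ and $M$ as above, $M(N)\leq(N+1)^{\log_qs}\,M(q\ln s)$ for all real $q>1$.
\end{lemma}
\begin{proof}
Let $X_0$ and $A_0$ be disjoint with $\card{A_0}\leq N$. We grow a tree of triples
$(X,A,R)$ with $R\subseteq A$ from the root $(X_0,A_0,\emptyset)$. At a node, let
$\Lambda$ be the set of essential faces that contain $X$ and are disjoint from $R$. The
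node is a leaf if $\Lambda=\emptyset$ or $R=A$. Otherwise pick $v\in A\setminus R$.
\begin{itemize}
\item If $v$ lies in at least $\card\Lambda/q$ members of $\Lambda$, the only child is
$(X,A,R\cup v)$.
\item If not, the children are $(X,A\setminus v,R)$ and $(X\cup v,A\setminus v,R)$.
\end{itemize}
The set $A\setminus R$ shrinks at each step, so the tree is finite. By Lemma
\ref{lem:minor}(2), $b(X_0,A_0)$ is at most the sum of $b(X,A)$ over the leaves. By Lemma
\ref{lem:minor}(3), the leaves with $\Lambda=\emptyset$ contribute zero.

Adding a vertex to $R$ multiplies $\card\Lambda$ by at most $1-1/q$, and adding one to $X$
multiplies it by at most $1/q$. So at every other leaf
\[
1\leq s\,(1-1/q)^{\card R}\,q^{-\card{X\setminus X_0}}.
\]
It follows that $\card A=\card R\leq q\ln s$ and $\card{X\setminus X_0}\leq\log_qs$.
Distinct leaves have distinct sets $X\setminus X_0\subseteq A_0$. So there are at most
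$(N+1)^{\log_qs}$ such leaves, and each contributes at most $M(q\ln s)$.
\end{proof}

We do not know whether the factor $\log\log mn$ can be removed, even for flag complexes.

\section{Lower Bounds}
\label{sec:lower}

We use the Exponential Time Hypothesis in the following form, which is equivalent to the
usual one by the sparsification lemma \cite{IPZ}. There is a constant $\gamma>0$ such that
satisfiability of formulas with $r$ clauses, each with at most three literals, cannot be
decided in time $O(2^{\gamma r})$.

The first part of the next theorem shows that the exponent in Theorem \ref{thm:main} has the
right order. The second shows that it is not enough for the minimal non-faces to be few.

\begin{theorem}
\label{thm:lower}
Assume the Exponential Time Hypothesis.
\begin{enumerate}
\item There is a $\delta>0$ such that, for every sufficiently large $h$, the Euler
characteristic of $h$-flag complexes cannot be computed from their facets in time
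$O((m+n)^{\delta h})$.
\item The Euler characteristic of a complex given by its vertices, facets and minimal
non-faces, $N$ in all, cannot be computed in time $N^{o(\log N/\log\log N)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Ind G$ be the complex of independent sets of a graph $G$. The proof of
\cite[Theorem 1]{RS} turns a formula with $r$ such clauses into a graph $G$ with $O(r)$
edges and no isolated vertices, such that $\card{\euler{\Ind G}}$ is the number of satisfying
assignments. So there is an $\varepsilon>0$ such that $\euler{\Ind G}$ cannot be computed in
time $O(2^{\varepsilon t})$ for graphs with $t$ edges and no isolated vertices.

\proofPart{The construction} Given such a graph and an integer $k\leq t$, partition the edges
into classes $E_1,\ldots,E_k$ of size at most $p=\lceil t/k\rceil$. Add new vertices
$z_1,\ldots,z_k$. Let $\Delta_j$ consist of all sets of old and new vertices that contain
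neither $z_j$ nor an edge of $E_j$, and let $\Delta=\Delta_1\cup\cdots\cup\Delta_k$.

An intersection of some of the $\Delta_j$ that leaves out $\Delta_i$ is a cone with apex
$z_i$. The intersection of all of them is $\Ind G$. So inclusion-exclusion gives
\[
\euler\Delta=(-1)^{k+1}\euler{\Ind G}.
\]

Each facet of $\Delta_j$ is obtained by omitting $z_j$ and one chosen end of each edge of
$E_j$. So $\Delta$ has at most $k2^p$ facets. Each minimal non-face of $\Delta$ is a union of
$k$ sets, of which the $j$th is $\set{z_j}$ or an edge of $E_j$. So $\Delta$ is $2k$-flag and has
at most $(p+1)^k$ minimal non-faces. Either list can be produced in time polynomial in $t$ and
its stated bound, by comparing the candidates pairwise.

\proofPart{(1)} Let $k=\lfloor h/2\rfloor\geq h/3$. For fixed $h$ we have $m+n=O(2^{3t/h})$. If
$h$ is large, the facets can be listed in time $O(2^{\varepsilon t})$. An algorithm with
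$\delta=\varepsilon/3$ would then compute $\euler{\Ind G}$ in time $O(2^{\varepsilon t})$.

\proofPart{(2)} Let $k=\lceil\sqrt{t/\log t}\,\rceil$. Then $N$ and the time to construct the
input are both at most $2^{O(\sqrt{t\log t})}$. So $(\log N)^2/\log\log N=O(t)$, and an algorithm
as in (2) would compute $\euler{\Ind G}$ in time $2^{o(t)}$.
\end{proof}

\end{document}
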